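\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Weak $L^1$ transport by truncation]{A short proof of the structure theorem for weak $L^1$ transport on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayraktar and Norgilas showed that a coupling of two measures on the real line is optimal for weak optimal transport (WOT) with barycentric $L^1$ cost exactly when it is a submartingale on a left tail, a martingale on a central interval and a supermartingale on a right tail. We give a short proof of their theorem. A one-line estimate bounds the cost from below, and its equality case is the three-part structure. The bound is attained by truncating the initial variable at two constant levels and applying Strassen's theorem once.

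Truncation at random levels then yields the corresponding decomposition for general convex barycentric costs.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mu$ and $\nu$ be probability measures on $\R$ with finite first moments, and let $h:\R\to\R_+$ be convex with $h(0)=0$. The \textit{barycentric} weak optimal transport (WOT) problem asks to
\begin{equation}\label{eq:problem}
\textrm{minimize}\quad \E\, h\big(X-\E[Y\mid X]\big)\quad\textrm{over all couplings of } X\sim\mu \textrm{ and } Y\sim\nu.
\end{equation}

Weak transport costs were put into a general framework by Gozlan, Roberto, Samson and Tetali \cite{GRST}; see also Alibert et al.\ \cite{ABC}. On the line, \eqref{eq:problem} has a solution that does not depend on $h$. It consists of a monotone map followed by a martingale, and is studied in \cite{GRSST,ACJ,GJ,BBP}. For $h=|\cdot|$ there are usually many other solutions, and Bayraktar and Norgilas \cite[Theorem 3.1]{BN} determined all of them. They found two points $x^-\le x^+$ such that a coupling is optimal if and only if, almost surely,
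\begin{equation}\label{eq:structure}
\begin{aligned}
\E[Y\mid X]&\ge X &&\textrm{and}\quad Y\le x^- &&\textrm{on }\{X<x^-\},\\
\E[Y\mid X]&= X &&\textrm{and}\quad x^-\le Y\le x^+ &&\textrm{on }\{x^-\le X\le x^+\},\\
\E[Y\mid X]&\le X &&\textrm{and}\quad Y\ge x^+ &&\textrm{on }\{X>x^+\}.
\end{aligned}
\end{equation}
This theorem underlies their work on constrained transport and on generalized shadow measures.

\subsection{Our contribution}
We give a simpler proof of this theorem, including the existence of optimizers and the formulas for the value. The only result we import is Strassen's theorem on martingale couplings.

\textit{Section \ref{sec:L1}: The $L^1$ cost.} The proof in \cite{BN} begins by cutting each marginal into three pieces. Three computations with potential functions show that the pairs of pieces are in increasing convex, convex and decreasing convex order, and three versions of Strassen's theorem supply a candidate coupling. The candidate is then compared with an arbitrary competitor, using the extremality of the tails of $\nu$ in the stochastic order.

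Our proof works with $\mu$ and $\nu$ whole. Let $U_\eta(k)=\int|k-x|\,\eta(dx)$. Testing the drift $\E[Y\mid X]-X$ against the sign of $k-X$ shows that every coupling costs at least $\max(U_\mu-U_\nu)$, with equality exactly under \eqref{eq:structure} (Lemma \ref{lem:lower}). Truncating $X$ to a suitable interval $[a,b]$ costs precisely this amount, and it lowers the potential enough for a martingale to finish the transport (Lemma \ref{lem:upper}). The pieces of $\nu$ enter only at the end, as the marginals of an optimizer, and the three order relations become consequences of the theorem.

Both steps have antecedents. The lower bound is the easy half of the convex Kantorovich--Rubinstein formula \cite{GRST,ABC}, for the test function $|k-\cdot|$. The value $\max(U_\mu-U_\nu)$ can also be deduced from that formula, and the optimizers from complementary slackness, for which see Beiglb\"ock et al.\ \cite{BPRS}. That route rests on strong duality for WOT, which the truncation makes unnecessary. Contact points of potentials are familiar as barriers for martingales and supermartingales \cite{BJ,NS}, and Cox \cite{Cox} used them, after a vertical shift, in the Skorokhod embedding problem. The truncation is a two-sided form of a classical device. The separation theorem for the increasing convex order (see Makowski \cite{Mak}, and M\"uller and Stoyan \cite[Section 1.5]{MS}) interpolates between two variables by a stochastic increase followed by an increase in convex order, and the intermediate variable can be taken to be $X\vee a$.

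\textit{Section \ref{sec:general}: General convex costs.} In \cite[Corollary 3.2]{BN} the decomposition is carried over to general $h$ by means of the $h$-independent optimal map and results of \cite{BBP,GJ}. We obtain it from a second truncation, which turns any coupling into an $L^1$ optimizer while shrinking its drift pointwise. This part is not needed for the main theorem.

\section{Potentials and convex order}\label{sec:prelims}
We keep the notation of \cite{BN}. Thus $\sM$ is the set of finite Borel measures on $\R$ with finite first moment, and $\sP\subset\sM$ consists of the probability measures. For $\eta\in\sM$ and $k\in\R$ put $\overline\eta=\int x\,\eta(dx)$ and
$$
P_\eta(k)=\int(k-x)^+\eta(dx),\qquad C_\eta(k)=\int(x-k)^+\eta(dx),\qquad U_\eta=P_\eta+C_\eta .
$$
These functions are continuous, $P_\eta$ vanishes at $-\infty$, $C_\eta$ vanishes at $+\infty$, and
\begin{equation}\label{eq:parity}
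C_\eta(k)-P_\eta(k)=\overline\eta-k\,\eta(\R).
\end{equation}

If $\eta,\chi\in\sM$ have equal mass, $\Pi(\eta,\chi)$ is the set of their couplings, which we disintegrate as $\pi(dx,dy)=\eta(dx)\pi_x(dy)$. The subsets $\Pi_{Sub}(\eta,\chi)$, $\Pi_M(\eta,\chi)$ and $\Pi_{Sup}(\eta,\chi)$ are defined by requiring $\overline{\pi_x}\ge x$, $\overline{\pi_x}=x$ and $\overline{\pi_x}\le x$, respectively, for $\eta$-a.e.\ $x$.

\begin{theorem}[Strassen {\cite[Theorem 8]{Str}}]\label{thm:strassen}
If $\theta,\nu\in\sP$ satisfy $\overline\theta=\overline\nu$ and $U_\theta\le U_\nu$ on $\R$, then $\Pi_M(\theta,\nu)\neq\emptyset$.
\end{theorem}
The hypothesis is the usual one-dimensional form of the convex order; see \cite[Section 3.A]{SS}. We apply the theorem to the image of $\mu$ under a map.

\begin{corollary}\label{cor:glue}
Let $\mu,\nu\in\sP$, let $X\sim\mu$, and let $T=\tau(X)$ be integrable, with $\tau$ Borel. If $\E T=\overline\nu$ and $\E|k-T|\le U_\nu(k)$ for all $k\in\R$, then some $\pi\in\Pi(\mu,\nu)$ satisfies $\overline{\pi_X}=T$ a.s.
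\end{corollary}
\begin{proof}
Take a martingale coupling $\kappa$ of the law of $T$ with $\nu$, and set $\pi_x=\kappa_{\tau(x)}$.
\end{proof}

\section{Weak Optimal Transport}\label{sec:wot}
Let $\mu,\nu\in\sM$ have equal mass. For convex $h:\R\to\R_+$ with $h(0)=0$, write
$$
J_h(\pi)=\int h(x-\overline{\pi_x})\,\mu(dx),\qquad V_h(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}J_h(\pi),
$$
and likewise for other pairs of marginals. We drop the subscript when $h=|\cdot|$.

\subsection{The $L^1$ cost}\label{sec:L1}
Set
$$
p=\sup_{k\in\R}\{P_\mu(k)-P_\nu(k)\},\qquad c=\sup_{k\in\R}\{C_\mu(k)-C_\nu(k)\}.
$$
By \eqref{eq:parity}, $P_\mu-P_\nu=C_\mu-C_\nu+\overline\nu-\overline\mu$. Hence $P_\mu-P_\nu$ has the limits $0$ at $-\infty$ and $\overline\nu-\overline\mu$ at $+\infty$, the numbers $p,c$ are finite and non-negative, and
\begin{equation}\label{eq:pc}
p-c=\overline\nu-\overline\mu,\qquad p+c=\sup_{k\in\R}\{U_\mu(k)-U_\nu(k)\}.
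\end{equation}

As in \cite[Theorem 3.1]{BN}, we assume that $\min\{p,c\}>0$. Both limits are then smaller than $p$, so the maximizers of $P_\mu-P_\nu$ form a non-empty compact set. They are also the maximizers of $C_\mu-C_\nu$ and of $U_\mu-U_\nu$. Let $x^-$ be the smallest and $x^+$ the largest of them, and put
$$
I^-=(-\infty,x^-),\qquad I^0=[x^-,x^+],\qquad I^+=(x^+,\infty).
$$
The pieces of the marginals are $\eta^i=\mu|_{I^i}$ for $i\in\{-,0,+\}$, and\footnote{In the arXiv version of \cite[(3.9)]{BN} the atom of $\chi^+$ carries the opposite sign. This is a misprint: the proofs there use $\chi^+(\R)=\eta^+(\R)$, which requires the sign given here.}
$$
\chi^\pm=\nu|_{I^\pm}+\big(\mu(I^\pm)-\nu(I^\pm)\big)\delta_{x^\pm},\qquad \chi^0=\nu-\chi^--\chi^+ .
$$
We need not check that the $\chi^i$ are non-negative, since they will turn out to be marginals of non-negative measures. Let $\Pi^*(\mu,\nu)$ be the set of all sums $\pi^-+\pi^0+\pi^+$ with
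$$
\pi^-\in\Pi_{Sub}(\eta^-,\chi^-),\qquad \pi^0\in\Pi_M(\eta^0,\chi^0),\qquad \pi^+\in\Pi_{Sup}(\eta^+,\chi^+).
$$
Each such sum belongs to $\Pi(\mu,\nu)$.

Dividing $\mu$ and $\nu$ by their common mass leaves $x^\pm$ unchanged, and divides $p$, $c$, the pieces and all costs by that mass. So in the proofs we take $\mu,\nu\in\sP$. Given $\pi\in\Pi(\mu,\nu)$, we let $(X,Y)\sim\pi$ and $Z=\E[Y\mid X]=\overline{\pi_X}$, so that $J(\pi)=\E|Z-X|$.

\begin{lemma}\label{lem:lower}
Every $\pi\in\Pi(\mu,\nu)$ satisfies $J(\pi)\ge p+c$, with equality if and only if \eqref{eq:structure} holds almost surely.
\end{lemma}
\begin{proof}
Consider the following two choices of a point $k$ and a random sign $S$:
\begin{enumerate}
\item[(i)] $k=x^-$, with $S=1$ if $X<x^-$ and $S=-1$ otherwise;
\item[(ii)] $k=x^+$, with $S=1$ if $X\le x^+$ and $S=-1$ otherwise.
\end{enumerate}
In either case $S$ is a function of $X$ and $S(k-X)=|k-X|$. Therefore
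\begin{equation}\label{eq:chain}
\E|Z-X|\ \ge\ \E[S(Z-X)]\ =\ \E|k-X|-\E[S(k-Y)]\ \ge\ U_\mu(k)-U_\nu(k)\ =\ p+c .
\end{equation}
Thus, for each of the two choices, $J(\pi)=p+c$ is equivalent to
$$
S(Z-X)\ge0\quad\textrm{and}\quad S(k-Y)\ge0\quad\textrm{a.s.}
$$
For $X$ in $I^-,I^0,I^+$ the sign $S$ is $+,-,-$ under (i) and $+,+,-$ under (ii). So the conditions for (i) and (ii), taken together, are exactly \eqref{eq:structure}.
\end{proof}

\begin{lemma}\label{lem:upper}
Some $\pi\in\Pi(\mu,\nu)$ satisfies $J(\pi)=p+c$.
\end{lemma}
\begin{proof}
We have $P_\mu(x^-)=p+P_\nu(x^-)\ge p>0$ and, similarly, $C_\mu(x^+)\ge c>0$. By continuity there are $a\le x^-$ and $b\ge x^+$ with $P_\mu(a)=p$ and $C_\mu(b)=c$. Let $X\sim\mu$ and truncate it to $[a,b]$:
$$
T=(X\vee a)\wedge b=X+(a-X)^+-(X-b)^+ .
$$
Then $\E|T-X|=p+c$, and $\E T=\overline\mu+p-c=\overline\nu$ by \eqref{eq:pc}. If $k\in[a,b]$, then $T$ lies between $X$ and $k$, so by \eqref{eq:pc}
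\begin{equation}\label{eq:inside}
\E|k-T|=\E|k-X|-\E|T-X|=U_\mu(k)-(p+c)\le U_\nu(k).
\end{equation}
If $k\notin[a,b]$, then $k-T$ has constant sign, so $\E|k-T|=|k-\overline\nu|\le U_\nu(k)$. Corollary \ref{cor:glue} gives a coupling with $Z=T$, and its cost is $p+c$.
\end{proof}

The two lemmas contain the main theorem; what is left is to translate \eqref{eq:structure} into a statement about marginals.

\begin{theorem}[Bayraktar and Norgilas {\cite[Theorem 3.1]{BN}}]\label{thm:main}
Let $\mu,\nu\in\sM$ have equal mass, and let $\min\{p,c\}>0$. Then $\Pi^*(\mu,\nu)$ is non-empty and is the set of all optimizers for $V(\mu,\nu)$. Moreover,
$$
V(\mu,\nu)=p+c=(\overline{\chi^-}-\overline{\eta^-})+(\overline{\eta^+}-\overline{\chi^+})=V(\eta^-,\chi^-)+V(\eta^+,\chi^+).
$$
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:lower} and \ref{lem:upper}, $V(\mu,\nu)=p+c$, optimizers exist, and they are the couplings that satisfy \eqref{eq:structure}.

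Suppose that $\pi$ satisfies \eqref{eq:structure}, and let $\pi^i=\pi|_{I^i\times\R}$, which has first marginal $\eta^i$. The second marginal of $\pi^-$ is carried by $(-\infty,x^-]$ and has mass $\mu(I^-)$. It agrees with $\nu$ on $I^-$, because $Y<x^-$ forces $X<x^-$. It is therefore $\chi^-$. In the same way $\pi^+$ has second marginal $\chi^+$, which leaves $\chi^0$ for $\pi^0$. The conditions on $\E[Y\mid X]$ in \eqref{eq:structure} now give $\pi\in\Pi^*(\mu,\nu)$. Conversely, every element of $\Pi^*(\mu,\nu)$ satisfies \eqref{eq:structure}, since the $\eta^i$ live on the disjoint sets $I^i$, and $\chi^-,\chi^0,\chi^+$ vanish outside $(-\infty,x^-]$, $[x^-,x^+]$, $[x^+,\infty)$, respectively.

Finally, for $\pi\in\Pi^*(\mu,\nu)$ the signs of the drift give
$$
V(\mu,\nu)=J(\pi^-)+J(\pi^+),\qquad J(\pi^-)=\overline{\chi^-}-\overline{\eta^-},\qquad J(\pi^+)=\overline{\eta^+}-\overline{\chi^+}.
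$$
By Jensen's inequality no coupling of $\eta^\pm$ and $\chi^\pm$ costs less than $|\overline{\eta^\pm}-\overline{\chi^\pm}|$. Hence $J(\pi^\pm)=V(\eta^\pm,\chi^\pm)$.
\end{proof}

\begin{remark}
Jensen's inequality, applied to $\pi^-,\pi^0,\pi^+$, shows that $\eta^i$ precedes $\chi^i$ in the increasing convex, convex and decreasing convex order, respectively. This recovers \cite[Lemma 3.2]{BN}. Also, the middle line of \eqref{eq:structure} forces $Y=X$ on $\{X=x^\pm\}$, so these two points may equally be assigned to the outer lines, as in the introduction of \cite{BN}.
\end{remark}

\subsection{General convex costs}\label{sec:general}
We keep the assumption $\min\{p,c\}>0$ and repeat the truncation with random levels.

\begin{proposition}\label{prop:shrink}
For every $\pi\in\Pi(\mu,\nu)$ there is $\pi^*\in\Pi^*(\mu,\nu)$ such that $\overline{\pi^*_x}$ lies between $x$ and $\overline{\pi_x}$ for $\mu$-a.e.\ $x$.
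\end{proposition}
\begin{proof}
Let $Z=\overline{\pi_X}$. By Jensen's inequality, $\E(k-Z)^+\le P_\nu(k)$ and $\E(Z-k)^+\le C_\nu(k)$ for all $k$. The function $k\mapsto\E((Z\wedge k)-X)^+$ is continuous and vanishes at $-\infty$, by dominated convergence. Its value at $x^-$ is at least $p$, because
$$
((Z\wedge k)-X)^+\ge(k-X)^+-(k-Z)^+ .
$$
So $\E((Z\wedge a)-X)^+=p$ for some $a\le x^-$. Symmetrically, $\E(X-(Z\vee b))^+=c$ for some $b\ge x^+$.

Let $T$ be the point of $[Z\wedge a,Z\vee b]$ nearest to $X$. It is a function of $X$, and as before $\E|T-X|=p+c$ and $\E T=\overline\nu$. This interval contains $Z$ and $[a,b]$. Hence $T$ lies between $X$ and $Z$, and \eqref{eq:inside} holds for $k\in[a,b]$. If $k<a$, then $T\ge Z\wedge a$ gives $(k-T)^+\le(k-Z)^+$, whence
$$
\E|k-T|=2\,\E(k-T)^+-(k-\overline\nu)\le 2P_\nu(k)-(k-\overline\nu)=U_\nu(k).
$$
The case $k>b$ is symmetric. Corollary \ref{cor:glue} provides $\pi^*$ with $\overline{\pi^*_X}=T$. Its cost is $p+c$, so $\pi^*\in\Pi^*(\mu,\nu)$ by Theorem \ref{thm:main}.
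\end{proof}

The identities in the next result are those of \cite[Corollary 3.2]{BN}.

\begin{corollary}\label{cor:general}
Let $h:\R\to\R_+$ be convex with $h(0)=0$. Then
$$
V_h(\mu,\nu)=\inf_{\Pi_{Sub}(\eta^-,\chi^-)}J_h+\inf_{\Pi_{Sup}(\eta^+,\chi^+)}J_h=V_h(\eta^-,\chi^-)+V_h(\eta^+,\chi^+).
$$
If $h$ vanishes only at $0$ and $V_h(\mu,\nu)<\infty$, then every optimizer for $V_h(\mu,\nu)$ belongs to $\Pi^*(\mu,\nu)$.
\end{corollary}
\begin{proof}
Since $h(\lambda z)\le\lambda h(z)$ for $\lambda\in[0,1]$, the coupling in Proposition \ref{prop:shrink} satisfies $J_h(\pi^*)\le J_h(\pi)$. So the infimum defining $V_h(\mu,\nu)$ may be restricted to $\Pi^*(\mu,\nu)$. There the three pieces are chosen independently and the middle one costs nothing, which gives the first equality. The sum of the two infima is at least $V_h(\eta^-,\chi^-)+V_h(\eta^+,\chi^+)$. This in turn is at least $V_h(\mu,\nu)$, as one sees by adding arbitrary couplings of the two tails to an element of $\Pi_M(\eta^0,\chi^0)$.

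Under the additional hypotheses $h(\lambda z)<h(z)$ for $z\neq0$ and $\lambda\in[0,1)$. An optimizer $\pi$ must then have $\overline{\pi_x}=\overline{\pi^*_x}$ for $\mu$-a.e.\ $x$. Thus $J(\pi)=p+c$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The last assertion needs some condition on $h$. For $\mu=\frac12(\delta_{-2}+\delta_2)$, $\nu=\frac12(\delta_{-1}+\delta_1)$ and $h(z)=(|z|-2)^+$, the product coupling has $J_h=0$, while $J=2>1=p+c$.
\end{remark}

\end{document}
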